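\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M_\Gamma}
\newcommand{\Mr}{\check{\mathcal M}_\Gamma}

\begin{document}
\title[Quantization of fluctuating currents]{A short proof of the quantization of fluctuating currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernyak, Klein and Sinitsyn proved that slow periodic driving of a random walk on a graph pumps an integral current at low temperature, provided the driving is robust. We deduce their theorem from one inequality and an induction on the edges, without using spanning trees or the topology of the parameter space.
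\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A molecular motor can be modeled by a particle that hops at random between finitely many energy wells. Varying the wells and the barriers between them periodically makes the particle circulate on average. When the variation is very slow (the {\it adiabatic limit}) and the system is then cooled (the {\it low temperature limit}), the mean net number of passages over each barrier per period typically tends to an integer. Our purpose is to give a short and complete proof of this fact.

Let $\Gamma$ be a finite connected graph, possibly with loop edges and multiple edges. Write $\M$ for the vector space of pairs $(E,W)$, where $E$ assigns a well energy to each vertex and $W$ assigns a barrier energy to each edge. A driving protocol is a smooth loop $\gamma\colon\R/\Z\to\M$, and the space of these loops has the $C^\infty$ topology. At inverse temperature $\beta$, the adiabatic limit of the average current is a class
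\[
Q_\beta(\gamma)\in H_1(\Gamma;\R),
\]
whose definition is recalled in \S\ref{sec:prelim}.

\begin{defn}[\cite{CKS}]
We call $\gamma$ {\it intrinsically robust} when $Q(\gamma'):=\lim_{\beta\to\infty}Q_\beta(\gamma')$ exists and has the same value for all $\gamma'$ in some neighborhood of $\gamma$.
\end{defn}

The following is the main theorem of Chernyak, Klein and Sinitsyn \cite{CKS}.

\begin{bigthm}[Pumping Quantization Theorem]\label{thm:A}
If $\gamma$ is intrinsically robust, then $Q(\gamma)\in H_1(\Gamma;\Z)$.
\end{bigthm}

Here is the argument. After a small translation of $\gamma$, the period splits into intervals on which the barriers keep their order and at whose ends the lowest well is unique. On each interval we take the edges from the highest to the lowest. If an edge can be bypassed by lower edges, its flux tends to zero by Lemma \ref{lem:main}. If it cannot, it is the lowest edge of a cut, and conservation of probability expresses its limiting flux in terms of integers already found.

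The proof of Theorem \ref{thm:A} consists of \S\S\ref{sec:current}--\ref{sec:PQT} and the appendix. Beyond calculus and linear algebra it uses only Sard's theorem in one variable. As a complement, \S\ref{sec:robust} recovers the description of the robust loops given in \cite{CKS}. That section is not needed for Theorem \ref{thm:A}.

\begin{bigthm}[Representability Theorem]\label{thm:B}
A loop is intrinsically robust if and only if it lies in the open set $\Mr\subset\M$ of Definition \ref{defn:robust}. Such loops are dense, and $Q$ is given on them by the closed walk \eqref{eq:walk}.
\end{bigthm}

\begin{rem}
The closest antecedent of our proof is the physical argument of Chernyak and Sinitsyn \cite{CS}, for loops along which the lowest wells and the barriers are never tied at the same time. Two ideas used here are theirs: cutting the period into intervals, and applying Kirchhoff's voltage law to suppress the current through the highest edge of a cycle. (For this effect in resistor networks, see Read \cite{Read}.) Their argument uses two kinds of intervals and a minimal spanning tree, and it does not bound the current on the other edges as $\beta\to\infty$. That such loops are generic is observed in \cite{CKS1}.

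In \cite{CKS1} and \cite{CKS} the current is controlled by Kirchhoff's formula, a weighted sum over all spanning trees. The proof of Theorem \ref{thm:A} in \cite{CKS} combines the asymptotics of this sum with a cell decomposition of the degenerate parameters and with Theorem \ref{thm:B}. The extensions to CW complexes \cite{CCK1}, \cite{CCK2} are also built on spanning trees.

What we add is an inequality in which the gap between the wells and the gap between the barriers enter through their sum. It supplies the missing bound and leaves just one kind of interval to consider. The induction then takes the place of the trees, and the translation takes the place of the cell decomposition.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

\subsection*{Graphs}
Let $\Gamma_0$ and $\Gamma_1$ be the sets of vertices and edges, and let $C_0$ and $C_1$ be the real inner product spaces having them as orthonormal bases. Orient each edge $\alpha$, from $d_0\alpha$ to $d_1\alpha$ say. The boundary operator and its adjoint are
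\[
\partial\alpha=d_0\alpha-d_1\alpha,\qquad (\partial^*\phi)_\alpha=\phi_{d_0\alpha}-\phi_{d_1\alpha}.
\]
Thus $H_1(\Gamma;\R)=\ker\partial$, and $H_1(\Gamma;\Z)$ consists of the vectors in $\ker\partial$ with integer components. For $b\in C_0$ put $\|b\|=\sum_i|b_i|$. Let $\tilde C_0\subset C_0$ be the subspace on which $\sum_i b_i=0$.

For $S\subset\Gamma_0$, the {\it cut} $\delta S$ is the set of edges with exactly one end in $S$. Every $q\in C_1$ satisfies
\begin{equation}\label{eq:cut}
\sum_{i\in S}(\partial q)_i=\sum_{\alpha\in\delta S}\pm q_\alpha ,
\end{equation}
where the sign is $+$ exactly when $d_0\alpha\in S$.

\subsection*{The master equation}
Fix a loop $\gamma=(E,W)$ and $\beta>0$. Let $\kappa(t)$ and $g(t)$ be the diagonal operators on $C_0$ and $C_1$ with entries $e^{\beta E_i(t)}$ and $e^{\beta W_\alpha(t)}$. For driving time $\tau$, the {\it master equation} for $p(t)\in C_0$ is
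\begin{equation}\label{eq:master}
\dot p=-\partial J^\tau,\qquad J^\tau:=\tau g^{-1}\partial^*\kappa p .
\end{equation}
Taking $p$ to be the periodic solution with $\sum_i p_i=1$, one defines
\[
Q_\beta(\gamma):=\lim_{\tau\to\infty}\int_0^1J^\tau\,dt .
\]
Proposition \ref{prop:adiabatic} shows that this makes sense, and $Q_\beta(\gamma)\in\ker\partial$ because $p$ is periodic. If $\Gamma$ has only one vertex then $J^\tau=0$, so we assume that it has at least two.

\subsection*{The Boltzmann distribution}
This is the vector $\rho(t)\in C_0$ with components
\[
\rho_i=e^{-\beta E_i}\Big/\sum_j e^{-\beta E_j}.
\]
A {\it lowest well} is a vertex minimizing $E$. Let $\Delta(t)\ge0$ be the difference between the two smallest well energies, counted with multiplicity. It is continuous in $t$. When $\Delta(t)>0$ the lowest well is unique, and $\rho(t)$ tends to that vertex as $\beta\to\infty$.

\section{Current generation}\label{sec:current}

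\subsection*{The adiabatic current}
Call $q\in C_1$ a {\it gradient current} if $gq=\partial^*\phi$ for some $\phi\in C_0$. This is Kirchhoff's voltage law for the resistances $e^{\beta W_\alpha}$.

Since $\Gamma$ is connected, the kernel of the symmetric operator $L=\partial g^{-1}\partial^*$ consists of the constant vectors. Hence $L$ restricts to an automorphism of $\tilde C_0$. Let $G$ be its inverse, and set $A=-g^{-1}\partial^*G$. For $b\in\tilde C_0$, the chain $Ab$ is then the only gradient current with boundary $-b$. Both $G$ and $A$ are smooth and periodic in $t$. We put
\[
J:=A\dot\rho,\qquad\text{so that}\qquad \partial J=-\dot\rho .
\]
The next statement is proved in the appendix.

\begin{prop}[Adiabatic Theorem]\label{prop:adiabatic}
For large $\tau$, Eq.~\eqref{eq:master} has exactly one periodic solution with $\sum_ip_i=1$. The limit $Q_\beta(\gamma)$ exists and equals $\int_0^1J\,dt$.
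\end{prop}

\subsection*{An estimate}
We begin with a standard fact about electrical networks (cf.\ \cite[Chs.~2--3]{LP}). It does not require the graph to be connected.

\begin{lem}\label{lem:downhill}
A gradient current $q$ satisfies $|q_\eta|\le\|\partial q\|$ for every edge $\eta$.
\end{lem}

\begin{proof}
Suppose $q_\eta\neq0$. Let $S$ be the set of vertices at which $\phi$ exceeds the smaller of its values at the ends of $\eta$. Then $\eta\in\delta S$, and every term on the right side of Eq.~\eqref{eq:cut} is positive.
\end{proof}

\begin{lem}\label{lem:main}
There is a constant $C$, independent of $\beta$ and $t$, such that for every edge $\alpha$ and every path $P$ joining its ends,
\[
|J_\alpha|\le C\beta\sum_{\eta\in P}e^{-\beta(\Delta+W_\alpha-W_\eta)} .
\]
\end{lem}

\begin{proof}
Write $gJ=\partial^*\phi$. Adding up the differences of $\phi$ along $P$ and applying Lemma \ref{lem:downhill}, we get
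\[
e^{\beta W_\alpha}|J_\alpha|\le\sum_{\eta\in P}e^{\beta W_\eta}|J_\eta|\le\|\dot\rho\|\sum_{\eta\in P}e^{\beta W_\eta}.
\]
It remains to show that $\|\dot\rho\|\le C\beta e^{-\beta\Delta}$. Differentiation gives
\begin{equation}\label{eq:rhodot}
\dot\rho_i=\beta\rho_i\sum_j\rho_j(\dot E_j-\dot E_i)=O(\beta\rho_i),
\end{equation}
uniformly in $t$. If $v$ is a lowest well at time $t$, then $\rho_i\le e^{-\beta\Delta}$ for all $i\ne v$, while $\dot\rho_v=-\sum_{i\neq v}\dot\rho_i$. The bound follows.
\end{proof}

\section{The Pumping Quantization Theorem}\label{sec:PQT}

\begin{prop}\label{prop:interval}
Suppose that $W(t)$ is one-to-one for $a<t<b$, and that $\Delta(a)$ and $\Delta(b)$ are positive. Then every component of $q=\int_a^bJ\,dt$ tends to an integer as $\beta\to\infty$.
\end{prop}

\begin{proof}
By continuity, $W(t)$ orders the edges in the same way for all $t\in(a,b)$. We use descending induction on this order. Fix an edge $\alpha$ and assume the assertion for all higher edges. Let $S$ be the set of vertices that can be reached from $d_0\alpha$ along edges lower than $\alpha$.
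\smallskip

\noindent{\it Case (1): $d_1\alpha\in S$.} The ends of $\alpha$ are joined by a path $P$ of lower edges (the empty path, if $\alpha$ is a loop edge). For $\eta\in P$, the functions $\Delta$ and $W_\alpha-W_\eta$ are non-negative on $[a,b]$. The first is positive at the endpoints and the second is positive in between, so their sum has a positive minimum. By Lemma \ref{lem:main}, $q_\alpha\to0$.
\smallskip

\noindent{\it Case (2): $d_1\alpha\notin S$.} The cut $\delta S$ contains $\alpha$, and its other edges are higher than $\alpha$. The left side of Eq.~\eqref{eq:cut} tends to an integer, because $\partial q=\rho(a)-\rho(b)$ tends to a difference of two vertices. By induction, so does each term on the right other than $q_\alpha$. Hence $q_\alpha$ tends to an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
As $\gamma=(E,W)$ is intrinsically robust, adding a small constant vector $(x,w)\in\M$ to it does not change $Q(\gamma)$.

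Sard's theorem says that the critical values of a smooth function $\R/\Z\to\R$ form a set of measure zero. We can therefore choose a small $w$ such that $w_\eta-w_\alpha$ is a regular value of $W_\alpha-W_\eta$ whenever $\alpha\ne\eta$. A regular value is attained only finitely often. So there are times $0=t_0<\dots<t_m=1$ away from which $W(t)+w$ is one-to-one. Next choose a small $x$, avoiding finitely many hyperplanes, such that each $E(t_k)+x$ is one-to-one.

Proposition \ref{prop:interval} applies to the translated loop on every interval $[t_{k-1},t_k]$. Summing over $k$ shows that the cycle $Q(\gamma)$ has integer components.
\end{proof}

\section{Robust parameters and the Representability Theorem}\label{sec:robust}

Let $F(W)\subset\Gamma$ consist of all the vertices, together with those edges $\eta$ whose ends cannot be joined by a path of other edges with barriers at most $W_\eta$. It is a forest, since it omits the highest edges of every cycle. If $W$ is one-to-one, then $F(W)$ contains the lowest edge of every non-empty cut and so is connected.

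\begin{defn}\label{defn:robust}
A tree $T\subset\Gamma$ {\it carries} $(E,W)$ if $T\subset F(W)$ and $T$ contains every lowest well of $E$. The space $\Mr$ of {\it robust parameters} is the set of pairs carried by some tree.
\end{defn}

This is the criterion found in \cite[Prop.~7.13]{CKS}. Being carried by a fixed tree is an open condition, because it is expressed by finitely many strict inequalities.

\begin{lem}\label{lem:carry}
If $T$ carries $\gamma(t)$ for all $t\in[a,b]$, then $J_\alpha\to0$ uniformly on $[a,b]$ for every edge $\alpha\notin T$.
\end{lem}

\begin{proof}
By compactness it suffices to work near one time $s$. Call a quantity {\it negligible} if it is $O(e^{-\epsilon\beta})$ uniformly near $s$, for some $\epsilon>0$.

Fix a vertex $v\in T$ and write $J=\sum_i\dot\rho_iA(i-v)$. The terms with $i\notin T$ are negligible by Eq.~\eqref{eq:rhodot} and Lemma \ref{lem:downhill}. For $i\in T$ we have $\dot\rho_i=O(\beta)$, and $i-v$ is a signed sum of boundaries of edges of $T$. So it is enough to show, for each edge $\eta\in T$, that the gradient current $u=-A\partial\eta$ is negligible on all edges other than $\eta$.

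The cycle $u-\eta$ is orthogonal to $gu\in\operatorname{im}\partial^*$. With Lemma \ref{lem:downhill}, this gives
\[
\sum_\alpha e^{\beta W_\alpha}u_\alpha^2=e^{\beta W_\eta}u_\eta\le2e^{\beta W_\eta}.
\]
Hence $u_\alpha$ is negligible if $W_\alpha(s)>W_\eta(s)$. Let $S$ be the set of vertices reached from $d_0\eta$ along edges $\alpha\ne\eta$ with $W_\alpha(s)\le W_\eta(s)$. Since $\eta\in F(W(s))$, we have $d_1\eta\notin S$, and Eq.~\eqref{eq:cut} shows that $1-u_\eta$ is negligible. Finally, on the graph with $\eta$ deleted, $u$ is a gradient current with boundary $(1-u_\eta)\partial\eta$. By Lemma \ref{lem:downhill}, $|u_\alpha|\le2|1-u_\eta|$ for all $\alpha\neq\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
{\it Sufficiency.} Let $\gamma$ lie in $\Mr$. By compactness there are times $t_0<\dots<t_m=t_0+1$ and trees $T_k$ carrying $\gamma$ on $[t_{k-1},t_k]$. Choose any lowest well $v_k$ at time $t_k$, with $v_m=v_0$, and let $c_k\in C_1$ be the path in $T_k$ from $v_{k-1}$ to $v_k$. We claim that
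\begin{equation}\label{eq:walk}
Q(\gamma)=c_1+\dots+c_m .
\end{equation}

The limit $\mu_k$ of $\rho(t_k)$ is the uniform distribution on the lowest wells. There is a unique chain $r_k$ in the forest $F(W(t_k))$ with $\partial r_k=v_k-\mu_k$. By uniqueness, $r_m=r_0$ and $r_k$ lies in every tree carrying $\gamma(t_k)$. Consider
\[
\int_{t_{k-1}}^{t_k}J\,dt-(c_k-r_{k-1}+r_k).
\]
Its boundary tends to zero, and so do its components off $T_k$, by Lemma \ref{lem:carry}. A chain is a linear function of these data, since $T_k$ has no cycles. So the whole expression tends to zero, and summing over $k$ proves Eq.~\eqref{eq:walk}.

A loop $\gamma'$ near $\gamma$ is carried by the same trees, and its lowest wells at $t_k$ are among those of $\gamma$. The same $v_k$ then serve for both loops, so $Q(\gamma')=Q(\gamma)$.
\smallskip

\noindent{\it Density.} The translation in the proof of Theorem \ref{thm:A} can be applied to any loop. The result lies in $\Mr$, since at each time either $F(W)$ is connected or the lowest well is unique.
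\smallskip

\noindent{\it Necessity.} Suppose that $\gamma$ leaves $\Mr$, say at time $0$. Choose lowest wells $i,j$ in different components of $F(W(0))$. By arbitrarily small changes of $\gamma$ we produce two loops with different values of $Q$.

Lower $E_i$ and $E_j$ by the same constant, and add a multiple of $\sin2\pi t$ to $E_i$, so that $i,j$ are the only lowest wells at time $0$ and $\dot E_i(0)\ne\dot E_j(0)$. By Sard's theorem, a much smaller translation makes $E$ one-to-one outside a finite set $Z$ of times. The lowest well still switches between $i$ and $j$ at some $s\in Z$, as close to $0$ as we like. After adding the constant $W(0)-W(s)$ to $W$, the vertices $i,j$ lie in different components of $F(W(s))$.

Bump functions allow us to perturb $W$ independently at the times in $Z$. Let $W'$ be a perturbation that is one-to-one at these times, so that $(E,W')$ lies in $\Mr$. Apply Eq.~\eqref{eq:walk}, using the tree $F(W'(t))$ on a short interval about each $t\in Z$ and one-vertex trees elsewhere. It expresses $Q(E,W')$ as the sum, over $t\in Z$, of the path in $F(W'(t))$ from the lowest well just before $t$ to the lowest well just after $t$.

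The path for $t=s$ joins $i$ and $j$, so it contains an edge $\alpha\notin F(W(s))$. Let $W''$ be a second such perturbation of $W$, which agrees with $W'$ on $Z\setminus\{s\}$ and at time $s$ puts $\alpha$ above all edges tied with it in $W(s)$. Then $\alpha\notin F(W''(s))$. Therefore $Q(E,W')$ and $Q(E,W'')$ have different $\alpha$-components.
\end{proof}

\begin{rem}
The Realization Theorem of \cite{CKS} is read off from the closed walk \eqref{eq:walk}. We do not revisit its formulation by weak maps and Chern classes, nor the cell structure on the complement of $\Mr$.
\end{rem}

\section{Appendix: the adiabatic theorem}

We use the standard energy method, together with the observation of Rahav, Horowitz and Jarzynski \cite{RHJ} that the current is a linear function of $\dot p$. Here $\beta$ and $\gamma$ are fixed, and $\|\cdot\|_2$ is the $L^2$ norm over one period.

\begin{proof}[Proof of Proposition \ref{prop:adiabatic}]
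Write $p=\rho+\xi$ with $\xi(t)\in\tilde C_0$. The components of $\kappa\rho$ are all equal, so $L\kappa\rho=0$. Thus Eq.~\eqref{eq:master} is the case $f=-\dot\rho$ of the equation
\begin{equation}\label{eq:xi}
\dot\xi+\tau L\kappa\xi=f
\end{equation}
in $\tilde C_0$. Let $\xi$ be any periodic solution of Eq.~\eqref{eq:xi}. Pair the equation with $G\xi$ and integrate by parts. As $L$ and $G$ are symmetric and $LG\xi=\xi$, we obtain
\[
\tau\int_0^1\langle\kappa\xi,\xi\rangle\,dt
=\frac12\int_0^1\langle\dot G\xi,\xi\rangle\,dt+\int_0^1\langle f,G\xi\rangle\,dt .
\]
The diagonal entries of $\kappa$ have a positive lower bound. So there is a constant $K$, independent of $\tau$ and $f$, such that
\begin{equation}\label{eq:energy}
(\tau-K)\|\xi\|_2\le K\|f\|_2 .
\end{equation}

Let $\tau>K$. The map $\xi(0)\mapsto\xi(1)$ defined by Eq.~\eqref{eq:xi} is affine, and Eq.~\eqref{eq:energy} with $f=0$ shows that its linear part fixes no non-zero vector. It therefore has exactly one fixed point, which gives the unique periodic solution. Taking $f=-\dot\rho$ in Eq.~\eqref{eq:energy}, we find $\|\xi\|_2=O(1/\tau)$.

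Finally, $J^\tau$ is a gradient current with boundary $-\dot p$, so $J^\tau=A\dot p$. Hence
\[
\int_0^1(J^\tau-J)\,dt=\int_0^1A\dot\xi\,dt=-\int_0^1\dot A\xi\,dt=O(1/\tau).\qedhere
\]
\end{proof}

\end{document}
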